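\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newenvironment{Proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title{A Stallings Theorem in Higher Degrees and the Algebraic 2-Type of the Complement of a Knotted Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
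We prove an analogue of the Stallings--Dunwoody decomposition for the first non-zero module $H^m(G;RG)$ of a group $G$, in any degree $m$. If $G$ and this module are of type FP over a prime field $R$, and a necessary Ext condition holds, then $G$ has dimension at most $m$ relative to finitely many conjugacy classes of canonical subgroups. From the case $m=2$ we deduce a decomposition theorem for closed oriented 4-manifolds whose fundamental group $\pi$ is one-ended and virtually of type FP, and whose $\pi_2$ has no non-zero homomorphism to $\Z\pi$. Rationally, $\pi$ is 2-dimensional relative to its maximal $PD_4$-subgroups, and the fundamental class is a sum of fundamental classes of these. Only finitely many algebraic 2-types occur for a given $\pi$. In particular, the group and the meridian of a knotted sphere in $S^4$ with these properties determine the homotopy type of its complement, up to finitely many possibilities.
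\end{abstract}

\tableofcontents

\section*{Introduction}

Let $X$ be the exterior of a smooth knotted sphere in $S^4$, and let $\pi=\pi_1(X)$. The algebraic 2-type of $X$ consists of $\pi$, the module $\pi_2(X)$ and the $k$-invariant. When $\pi$ has one end, it determines the homotopy type of $X$; see \cite{L}. Lomonaco \cite{L} gave an algorithm for calculating it, and Faria Martins \cite{FM} gave another, in the form of a presentation of the fundamental crossed module.

These algorithms do not say which 2-types occur, nor how much of the 2-type is already contained in $\pi$. Suciu \cite{Su} found infinitely many knots with the same group and different $\pi_2$. Plotnick and Suciu \cite{PS} found knots with the same $\pi_1$ and $\pi_2$ and different $k$-invariants, by reversing the orientation of one summand in their construction. The meridians of these last examples also agree; see \cite{J}. Detecting this phenomenon is the problem left open in \cite{FM}. Our aim is to describe its source and to bound it.

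In dimension three the corresponding questions are settled by the theory of ends. A closed 3-manifold, or Poincar\'e complex, has $\pi_2=H^1(\pi;\Z\pi)$. By the theorems of Stallings and Dunwoody \cite{St,Du,DD}, this module comes from a splitting of $\pi$, and the infinite vertex groups are $PD_3$-groups; see \cite{Tu,Cr}. In dimension four one meets $H^2(\pi;\Z\pi)$ instead. This module is understood when it has finite rank \cite{F1,F2,Bo}, but we know of no earlier decomposition theorem attached to it.

We prove such a theorem in every degree (Theorem \ref{stallings}). Let $G$ be of type FP over a prime field $R$, and suppose that $H^j(G;RG)=0$ for $j<m$. Suppose also that $P=H^m(G;RG)$ is of type FP, and that $\Ext^j(P,RG)=0$ for $j\le m-2$. Consider the subgroups $H$ of type FP with $H^j(H;RH)=0$ for $j\leq m$. We show that each lies in a unique maximal one, that the maximal ones form finitely many conjugacy classes, and that $G$ has dimension at most $m$ relative to them, with dualizing module $P$. This will be our main result. The proof uses neither cuts nor tracks. We truncate the dualizing complex of $G$, show that the dual of the truncation is a cocommutative coalgebra, and take the stabilizers of its grouplike elements.

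For $m=2$ the Ext condition reads $\Hom(P,RG)=0$, and we say that $P$ is torsion. Let $M$ be a closed oriented 4-manifold with torsion $\pi_2$, whose group $\pi$ is one-ended and virtually of type FP. Here the finiteness of $P$ is automatic. We prove that, over $\Q$, the canonical subgroups are $PD_4$-groups, and that the class of $M$ in $H_4(\pi)$ is a sum of fundamental classes of them (Theorem \ref{decomposition}). Thus $\pi$ has rational dimension 2 or 4, and every subgroup $\Z^3$ lies in a $PD_4$-subgroup. If $\pi$ is of type FP and $\pi_2$ is torsion modulo every prime, all this holds over $\Z$, and the $k$-invariant is determined by one orientation for each conjugacy class of maximal $PD_4$-subgroups. With or without this extra condition, only finitely many 2-types occur for a given $\pi$ (Theorem \ref{finite}).

These manifolds are strongly minimal in the sense of Hillman, whose work \cite{H1,H2,H3} is the closest to ours. He treats the cases in which $\pi_2=0$, or $\cd\pi=2$, or $\pi=\nu\rtimes\Z$ with $\nu$ finitely presented. Kasprowski, Powell and Teichner \cite{KPT} showed, for any $\pi$, that the class in $H_4(\pi)$ determines the 2-type up to free summands. What is new here is the structure of $\pi$, and the resulting restriction on that class.

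Our hypotheses hold for spun knots, for fibred knots with infinite commutator subgroup, and for all knots whose group is one-ended, virtually of type FP and $\ell^2$-acyclic. For these knots the group and the meridian determine the complement up to finitely many homotopy types (Theorem \ref{knots}). They do not hold for every knot. Hillman \cite[\S4]{H4} asked whether a 2-knot group can have finite virtual dimension other than 1, 2 or 4. Our results exclude this when $\pi$ is one-ended and virtually of type FP and $\pi_2$ is torsion modulo every prime. We end with a knot, outside our hypotheses, whose group has virtual dimension 3.

\section{Preliminaries and General Results}

\subsection{Complexes over Group Rings}

Let $R$ be $\Z$ or a field, and let $G$ be a group. We work in the derived category of left $RG$-modules, graded cohomologically, and $\Hom$ denotes its morphisms. Right modules are turned into left modules by $g\mapsto g^{-1}$. We write $X\ge a$ if $H^j(X)=0$ for $j<a$, and similarly $X\le a$. Thus $\Hom(X,Y)=0$ if $X\le a$ and $Y\ge a+1$. The symbol $\otimes$ is the derived tensor product over $R$, with the diagonal action, and $X^*=\RHom_{RG}(X,RG)$.

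A complex is \emph{perfect} if it is isomorphic to a bounded complex of finitely generated projectives. A perfect module is said to be of type FP, and $G$ is of type FP over $R$ if the trivial module $R$ is perfect. If no ring is named, we mean $\Z$. For $X$ perfect we have $X^{**}=X$ and, in terms of hyperhomology,
\begin{equation}\label{dual}
\Hom(X,Y[-j])\cong H_j(G;X^*\otimes Y).
\end{equation}
If $Z$ is also perfect, applying (\ref{dual}) twice gives
\begin{equation}\label{swap}
\Hom(X,Y\otimes Z)\cong \Hom(Z^*,X^*\otimes Y).
\end{equation}
For $H\le G$, the module $R[G/H]$ is perfect if and only if $H$ is of type FP over $R$, and then
\begin{equation}\label{induced}
H^j(R[G/H]^*)\cong RG\otimes_{RH}H^j(H;RH).
\end{equation}
For such $H$, the number $\cd_RH$ is the largest $j$ with $H^j(H;RH)\neq0$. If this module is the trivial module $R$ for $j=n$, and is zero otherwise, then $H$ is an \emph{orientable $PD_n$-group over $R$}. See \cite[VIII]{Br} for these matters.

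Given a $G$-set $S$, possibly empty, let $W_S$ be the cone of the augmentation $R[S]\to R$. The relative cohomology of Bieri and Eckmann \cite{BE} is $H^j(G,S;N)=\Hom(W_S,N[j])$, and it defines $\cd_R(G,S)$.

\begin{Definition}
A group $H$ is \emph{$m$-solid} over $R$ if it is of type FP over $R$ and $H^j(H;RH)=0$ for $j\le m$.
\end{Definition}
For example, a $PD_n$-group is $m$-solid when $n>m$. Subgroups of finite index in an $m$-solid group are $m$-solid.

\subsection{The Truncated Dualizing Complex}\label{trunc}

Fix $m\geq1$. In this subsection and the next, $G$ is of type FP over $R$ and satisfies:
\begin{enumerate}
\item[(i)] $H^j(G;RG)=0$ for $j<m$;
\item[(ii)] the module $P=H^m(G;RG)$ is of type FP;
\item[(iii)] $\Ext^j_{RG}(P,RG)=0$ for $j\le m-2$.
\end{enumerate}
Let $D=R^*$, so that $H^j(D)=H^j(G;RG)$. Truncation gives a triangle of perfect complexes
$$P[-m]\longrightarrow D\stackrel{q}{\longrightarrow}T\stackrel{\partial}{\longrightarrow}P[1-m],\qquad T\ge m+1.$$
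Put $E=T^*$ and $W=(P[-m])^*$. The dual triangle is
$$E\stackrel{\e}{\longrightarrow}R\longrightarrow W\longrightarrow E[1].$$
Condition (iii) says that $W\ge-1$, and therefore $E\ge0$. By (\ref{dual}), for any module $N$,
\begin{equation}\label{relative}
\Hom(W,N[j])\cong\Tor^{RG}_{m-j}(P,N),\qquad H_j(G;W\otimes N)\cong\Ext_{RG}^{m-j}(P,N).
\end{equation}
Both vanish for $j>m$. In particular $\e$ induces isomorphisms $H_j(G;E\otimes N)\cong H_j(G;N)$ for $j>m$.

Everything will follow from a lifting property of $\e$.

\begin{Lemma}\label{lift}
Let $X$ be perfect with $X^*\ge m+1$, and let $Y\ge0$. If $R=\Z$, suppose that $Y$ is a $\Z$-torsion-free module. Then composition with $1\otimes\e$ is a bijection
$$\Hom(X,Y\otimes E)\to\Hom(X,Y).$$
\end{Lemma}
\begin{Proof}
We have $X^*\otimes Y\ge m+1$. By (\ref{swap}),
$$\Hom(X,Y\otimes W[-i])\cong\Hom(P[-m],X^*\otimes Y[-i])=0$$
for $i\geq 0$. Now use the long exact sequence of the triangle $Y\otimes E\to Y\to Y\otimes W$.
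\end{Proof}

The lemma applies to $X=E$. Taking $Y=R$, we find that
\begin{equation}\label{end}
\End(E)\to\Hom(E,R),\quad f\mapsto\e f,\quad\text{is a bijection.}
\end{equation}

\begin{Lemma}\label{coalgebra}
Suppose that $R$ is a field, or that $R=\Z$ and $E$ is a $\Z$-torsion-free module. There is a unique $\Delta\colon E\to E\otimes E$ with $(1\otimes\e)\Delta=1$. It is cocommutative and coassociative, with counit $\e$. Every $f\in\End(E)$ equals $(\e f\otimes1)\Delta$.
\end{Lemma}
\begin{Proof}
Existence and uniqueness are the case $X=Y=E$ of Lemma \ref{lift}. The endomorphisms $f$ and $(\e f\otimes1)\Delta$ have the same composite with $\e$, so they are equal by (\ref{end}). In particular $(\e\otimes1)\Delta=1$. If $\tau$ swaps the factors, it follows that $(1\otimes\e)\tau\Delta=1$, hence $\tau\Delta=\Delta$. Finally $(\Delta\otimes1)\Delta$ and $(1\otimes\Delta)\Delta$ both give $\Delta$ when composed with $1\otimes1\otimes\e$. They are equal by the case $Y=E\otimes E$.
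\end{Proof}

\subsection{A Stallings Theorem in Degree $m$}

\begin{Theorem}\label{stallings}
Let $R$ be $\Q$ or $\F_p$. Let $G$ be of type FP over $R$ and satisfy (i)--(iii). There is a $G$-set $S$, with finitely many orbits, and an isomorphism $E\cong R[S]$ taking $\e$ to the augmentation. Moreover:
\begin{enumerate}
\item[(a)] $H^j(G,S;N)\cong\Tor^{RG}_{m-j}(P,N)$ for all $N$, so that $\cd_R(G,S)\le m$.
\item[(b)] Every stabilizer $G_s$ is $m$-solid over $R$.
\item[(c)] Every subgroup which is $m$-solid over $R$ has exactly one finite orbit in $S$, and this orbit is a point.
\end{enumerate}
Thus $s\mapsto G_s$ identifies $S$ with the set of maximal $m$-solid subgroups.
\end{Theorem}

\begin{Proof}
Conditions (i)--(iii) and the complex $E$ are compatible with field extensions. In the first three steps we replace $R$ by its algebraic closure.

\emph{Step 1: the set $S$.} Since $E\geq0$, we have $H^0(E\otimes E)=A\otimes A$, where $A=H^0(E)$. By Lemma \ref{coalgebra}, $A$ is a cocommutative coalgebra, possibly zero, on which $G$ acts by automorphisms. Let $S$ be its set of grouplike elements. Over an algebraically closed field $A=\bigoplus_{s\in S}A_s$, where $A_s$ is the largest subcoalgebra whose only grouplike element is $s$; see \cite[8.0]{Sw}. Let $B=R[S]\subseteq A$. Define a $G$-equivariant retraction
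$$e\colon A\to B,\qquad e(x)=\e(x)s\quad\text{for }x\in A_s.$$
The inclusion of $B$ in $A$ gives a morphism $\iota\colon B\to E$, again because $E\ge0$. We want to show that $\iota$ is an isomorphism.

\emph{Step 2: the map $e$ extends to $E$.} Give $B$ the pointwise product, for which $s\cdot s=s$ and $s\cdot t=0$ if $s\ne t$. This is commutative, associative and $G$-invariant. Represent $E$ by a bounded complex of projectives and $\Delta$ by a chain map. Then $\Delta$ and the product of $B$ define an equivariant chain pairing on $\Hom_R(E,B)$. The hypercohomology spectral sequence
$$\mathcal E_2^{i,j}=H^i\big(G;\Hom_R(H^{-j}(E),B)\big)\Longrightarrow\Hom(E,B[i+j])$$
is therefore multiplicative, and its differentials are derivations. It converges because $E$ is bounded. By Lemma \ref{coalgebra} the product on $\mathcal E_2$, and hence on each later page, is associative and graded commutative.

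The element $e\in\mathcal E_2^{0,0}=\Hom_{RG}(A,B)$ is idempotent, since $\Delta(A_s)\subseteq A_s\otimes A_s$. If it survives to $\mathcal E_n$, then $d_ne=2e\,d_ne$. Multiplying by $e$ gives $e\,d_ne=0$, and so $d_ne=0$. Thus $e$ is a permanent cycle, and there is $\rho\colon E\to B$ with $H^0(\rho)=e$.

\emph{Step 3: the map $\iota$ is an isomorphism.} Let $f=\iota\rho$. By Lemma \ref{coalgebra}, $f=(\e f\otimes1)\Delta$. The morphisms $\e f$ and $\e$ induce the same map on $H^0(E)$, by the definition of $e$, and both are zero on the other cohomology groups. By the K\"unneth formula, $f$ and $(\e\otimes1)\Delta=1$ induce the same map on $H^*(E)$. Hence $H^*(\iota)$ is surjective. It is injective by construction.

\emph{Step 4: descent.} Return to the prime field $R$, with algebraic closure $\overline R$. We now know that $E$ is a module and that $E\otimes\overline R=\overline R[S]$. An element of $\mathrm{Gal}(\overline R/R)$ permutes $S$, commuting with $G$. The $\overline R$-linear extension of this permutation is an endomorphism of $E\otimes\overline R$ which preserves $\e$. It is the identity, by (\ref{end}). So $S$ is fixed by the Galois group, and $E=R[S]$.

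\emph{Step 5: the consequences.} We have $W\cong W_S$, so (a) is (\ref{relative}). Since $R[S]$ is perfect, there are finitely many orbits and each $G_s$ is of type FP over $R$. Since $R[S]^*=T\ge m+1$, part (b) follows from (\ref{induced}).

Let $H$ be $m$-solid. Lemma \ref{lift}, with $X=R[G/H]$ and $Y=R$, shows that $R[S]^H\cong R$. So $H$ has exactly one finite orbit. The kernel of the action of $H$ on this orbit is also $m$-solid, and so it too has only one finite orbit. The orbit is therefore a point, proving (c). The last assertion follows from (b) and (c).
\end{Proof}

\begin{Remark}\rm
Conditions (ii) and (iii) are necessary for the conclusion. Indeed, if $W_S$ is perfect and its dual is $P[-m]$, then $P$ is perfect and $(P[-m])^*=W_S\geq-1$.

For $m=1$ condition (iii) is empty, and $S$ is the set of vertices with infinite stabilizer in the Stallings--Dunwoody tree. Finite generation of $H^1(G;RG)$ is equivalent to accessibility \cite{DD}, so (ii) plays the role of accessibility. We do not know whether it is automatic for $m\geq 2$.

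If $0<\dim_RP<\infty$, then (ii) and (iii) hold and $W\ge0$. This forces $S=\emptyset$, so that $G$ is a duality group with finite-dimensional dualizing module. This case is due to Farrell \cite{F2}.
\end{Remark}

\section{Closed 4-Manifolds}

In this section $M$ is a closed, connected, oriented, smooth 4-manifold, whose fundamental group is identified with a fixed \emph{one-ended} group $\pi$. Isomorphisms of 2-types are required to be the identity on $\pi$. We write $\alpha(M)\in H_4(\pi;\Z)$ for the image of the fundamental class. The ring $R$ is $\Z$, $\Q$ or $\F_p$.

\subsection{Torsion Second Homotopy Modules}

Let $C=C_*(\widetilde M;R)$. Poincar\'e duality gives $C^*\cong C[-4]$. Since $\pi$ has one end, $H_3(\widetilde M;R)=H_4(\widetilde M;R)=0$ for every $R$. So $\pi_2(M)$ is $\Z$-torsion-free and, putting $\Pi=\pi_2(M)\otimes R$, we have a triangle
\begin{equation}\label{postnikov}
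\Pi[2]\longrightarrow C\longrightarrow R\longrightarrow\Pi[3].
\end{equation}
For $R=\Z$ the last arrow is the $k$-invariant. Dualizing gives a triangle
$$D\stackrel{u}{\longrightarrow}C^*\longrightarrow\Pi^*[-2],$$
where $D=R^*$, and hence the usual exact sequence \cite[Lemma 3.3]{H1}
\begin{equation}\label{evaluation}
0\to H^2(\pi;R\pi)\to\Pi\to\Hom_{R\pi}(\Pi,R\pi)\to H^3(\pi;R\pi)\to0.
\end{equation}
Its middle map is the adjoint of the equivariant intersection form.

\begin{Definition}
A $\Z\pi$-module $N$ is \emph{torsion over $R$} if $\Hom_{\Z\pi}(N,R\pi)=0$. It is \emph{torsion} if it is torsion over $\Z$.
\end{Definition}

A module which is torsion over some $\F_p$ is torsion. If $\pi$ is virtually of type FP, then it is of type FP over $\Q$, and $\pi_2(M)$ is finitely generated by (\ref{postnikov}). In this case $\pi_2(M)$ is torsion if and only if it is torsion over $\Q$.

The next proposition shows that the condition depends only on $\pi$ and the Euler characteristic. It is a variant of the $\ell^2$ arguments of \cite{H1,H3}; see \cite{Lu} for the background.

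\begin{Proposition}\label{l2}
Let $\pi$ be virtually of type FP.
\begin{enumerate}
\item[(a)] If $\chi(M)=0$ and $b_1^{(2)}(\pi)=b_3^{(2)}(\pi)=0$, then $\pi_2(M)$ is torsion.
\item[(b)] If $\pi_2(M)$ is torsion, and $M'$ has the same group and the same Euler characteristic, then $\pi_2(M')\cong\pi_2(M)$.
\end{enumerate}
\end{Proposition}
\begin{Proof}
By duality, $b_2^{(2)}(M)=\chi(M)+2b_1^{(2)}(\pi)$. Build a classifying space $K$ by attaching to $M$ finitely many cells in each dimension $\ge3$.

(a) The space $\Hom_{\Z\pi}(\pi_2(M),\ell^2\pi)$ is the Hilbert module of 3-cocycles of $(K,M)$ with coefficients in $\ell^2\pi$. There are no relative 2-cells, so its dimension is $b_3^{(2)}(K,M)\le b_3^{(2)}(\pi)+b_2^{(2)}(M)=0$. Hence it is zero.

(b) In the second reduced $\ell^2$-homology of $\widetilde M$, let $I(M)$ be the closed span of the image of $\pi_2(M)$. Let $J(M)\subseteq I(M)$ be the closed span of the image of the submodule $H^2(\pi;\Z\pi)$ in (\ref{evaluation}). We have $\dim I(M)=b_2^{(2)}(M)-b_2^{(2)}(\pi)$, which depends only on $\pi$ and $\chi(M)$. The second reduced $\ell^2$-cohomology of $\widetilde K$ injects into that of $\widetilde M$, so $\dim J(M)$ depends only on $\pi$.

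By (\ref{evaluation}) we have $I(M)=J(M)$, and therefore $I(M')=J(M')$. The intersection form of $M'$ extends continuously to $\ell^2$-homology, and $J(M')$ pairs trivially with $I(M')$. So the form vanishes on $\pi_2(M')$. Now (\ref{evaluation}) identifies both second homotopy modules with $H^2(\pi;\Z\pi)$.
\end{Proof}

\subsection{Poincar\'e Duality}\label{pd}

Suppose that $\pi_2(M)$ is torsion over $R$. Put $P=H^2(\pi;R\pi)$, and define $T$, $q$ and $\partial$ by truncating $D$ as in \ref{trunc}, with $m=2$. By (\ref{evaluation}), the map $u$ identifies $P$ with $H^2(C^*)\cong\Pi$. Let $v\colon C^*\to R[-4]$ be Poincar\'e duality followed by the augmentation. The octahedral axiom gives a morphism of triangles
\begin{equation}\label{diagram}
\begin{CD}
P[-2] @>>> D @>q>> T @>\partial>> P[-1]\\
@| @VVuV @VVaV @|\\
P[-2] @>>> C^* @>v>> R[-4] @>\kappa>> P[-1]
\end{CD}
\end{equation}
in which the cone of $a$ is isomorphic to the cone of $u$, which is $\Pi^*[-2]$.

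The top row depends only on $\pi$. The bottom row is a shift of (\ref{postnikov}), so for $R=\Z$ the class $\kappa\in H^3(\pi;P)$ determines the 2-type of $M$. The map $a$ is determined by $aq=vu$, because $\Hom(P[-1],R[-4])=0$. When $\pi$ is of type FP over $R$, the map $vu$ corresponds to $\alpha(M)$ under (\ref{dual}).

\begin{Lemma}\label{selfdual}
Suppose that $\pi$ is of type FP over $R$ and that $\pi_2(M)$ is torsion over $R$. Then (i)--(iii) hold with $m=2$. The dual map $a^*\colon D[4]\to E$ is the composite of $q[4]$ with an isomorphism $\theta\colon T[4]\to E$.
\end{Lemma}
\begin{Proof}
Condition (i) holds because $\pi$ has one end. The module $P\cong\Pi$ is perfect by (\ref{postnikov}), and (iii) is the torsion hypothesis. Dualizing the triangle $T\to R[-4]\to\Pi^*[-2]$ gives a triangle
$$\Pi[2]\longrightarrow D[4]\stackrel{a^*}{\longrightarrow}E.$$
Here $\Pi[2]\le-2$ and $E\ge0$. So this is the truncation triangle of $D[4]$ at degree $-2$, whose third term is $T[4]$.
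\end{Proof}

\subsection{The Decomposition Theorem}

\begin{Theorem}\label{decomposition}
Let $\pi=\pi_1(M)$ be one-ended and of type FP over $R$. If $R$ is $\Q$ or $\F_p$, suppose that $\pi_2(M)$ is torsion over $R$. If $R=\Z$, suppose that it is torsion over every $\F_p$. There is a $\pi$-set $S$, with a finite number $r$ of orbits, such that:
\begin{enumerate}
\item[(a)] The stabilizers $G_s$ are orientable $PD_4$-groups over $R$. Every subgroup of $\pi$ which is 2-solid over $R$ fixes exactly one point of $S$.
\item[(b)] We have $\cd_R(\pi,S)\le2$ and $H^4(\pi;R\pi)\cong R[S]$, and $H^j(\pi;R\pi)=0$ for $j\ne2,4$. Thus $\cd_R\pi$ is $2$ if $r=0$, and is $4$ otherwise.
\item[(c)] We have $H_4(\pi;R)=\bigoplus_{s\in S/\pi}H_4(G_s;R)\cong R^r$, and each component of $\alpha(M)$ generates its summand.
\end{enumerate}
\end{Theorem}

\begin{Proof}
We first show that $E\cong R[S]$, compatibly with the augmentations. Over a field this follows from Lemma \ref{selfdual} and Theorem \ref{stallings}.

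Let $R=\Z$. Since $P\cong\pi_2(M)$ is $\Z$-torsion-free, $E\otimes\Q$ and $E\otimes\F_p$ are the complexes defined over these fields. So they are modules $\Q[S]$ and $\F_p[S_p]$. By universal coefficients, $H^j(E)=0$ for $j\ne0,1$, the group $H^0(E)$ is $\Z$-torsion-free, and $H^1(E)$ is a divisible torsion group. Being the top cohomology of a perfect complex, $H^1(E)$ is finitely generated over $\Z\pi$. It therefore has finite exponent, and is zero. So $E$ is a finitely generated $\Z\pi$-submodule of $\Q[S]$, and $nE\subseteq\Z[S]$ for some $n>0$.

Lemma \ref{coalgebra} makes $E$ a coalgebra over $\Z$. By uniqueness, it induces the standard comultiplications on $\Q[S]$ and on $\F_p[S_p]$. For a finite subset $S'\subseteq S$, let $E'=E\cap\Q[S']$. This is a lattice in $\Q[S']$, and it is pure in $E$. Hence it is a subcoalgebra, and $E'/pE'$ is a subcoalgebra of $\F_p[S_p]$. The dual ring $\Hom_\Z(E',\Z)$ is thus an order in $\Q^{S'}$ whose reduction modulo every $p$ is a product of copies of $\F_p$. Its discriminant is a unit, so it is the maximal order $\Z^{S'}$. Hence $E'=\Z[S']$, and $E=\Z[S]$. Step 5 of the proof of Theorem \ref{stallings} now applies over $\Z$ without change.

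In all cases we have the conclusions of Theorem \ref{stallings}, together with the isomorphism $\theta\colon T[4]\cong R[S]$. This proves (b) and the second sentence of (a).

Since $T=R[S]^*$, formula (\ref{induced}) shows that $H^j(G_s;RG_s)=0$ for $j\ne4$. Putting $D_s=H^4(G_s;RG_s)$, which is then non-zero, we also get
$$\bigoplus_{s\in S/\pi}R\pi\otimes_{RG_s}D_s\cong R[S].$$
By (\ref{end}), the $r$ projections onto the orbits form an $R$-basis of $\End(R[S])$. So every direct summand of $R[S]$ is spanned by a union of orbits. There are $r$ non-zero summands on the left, so each $R\pi\otimes_{RG_s}D_s$ is isomorphic to a single $R[\pi/G_t]$.

Let $x\in R\pi\otimes_{RG_s}D_s$ correspond to the trivial coset of $G_t$. The support of $x$ is a non-empty, finite, $G_t$-invariant subset of $\pi/G_s\subseteq S$. By Theorem \ref{stallings}(c) it is $\{t\}$. After translating, we may suppose that $t=s$ and $x\in D_s$. Since $x$ generates the induced module, it generates $D_s$. Hence $D_s=Rx$ is the trivial module $R$, which proves (a).

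Finally, (\ref{dual}) and (\ref{relative}) give
$$\Hom(D[4],E)\cong\bigoplus_{s\in S/\pi}H_4(G_s;R)\cong H_4(\pi;R).$$
The element $a^*$ goes to $\e a^*$, the transpose of $aq$, which is $\pm\alpha(M)$. By Lemma \ref{selfdual}, $a^*$ is surjective on $H^0$. So none of its components is a multiple of another class by a non-unit of $R$. This proves (c).
\end{Proof}

\begin{Remark}\rm
It would not be enough to assume that the intersection form vanishes. Pamuk \cite[Corollary 1.2]{Pa} gives such manifolds with $\pi$ of type FP and $H^3(\pi;\Z\pi)\ne0$. Note also that our decomposition is algebraic. We do not claim that the $G_s$ are finitely presented, or that they come from submanifolds.
\end{Remark}

\subsection{The $k$-Invariant}

\begin{Theorem}\label{finite}
Let $\pi$ be one-ended and virtually of type FP. The manifolds $M$ with group $\pi$ and torsion $\pi_2(M)$ have only finitely many algebraic 2-types.

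If $\pi$ is of type FP, two such manifolds have isomorphic 2-types if and only if $\alpha(M)=\pm\alpha(M')$. The number of 2-types is then at most $t\cdot\max(1,2^{r-1})$, where $r$ is the rank of $H_4(\pi;\Z)$ and $t$ is the order of its torsion subgroup.
\end{Theorem}

\begin{Proof}
Take $R=\Z$ in \ref{pd}, and suppose first that $\pi$ is of type FP.

By Lemma \ref{selfdual} and (\ref{dual}), (\ref{relative}) and (\ref{end}), there are isomorphisms of abelian groups
$$\End(E)\cong\Hom(T[4],\Z)\cong H_4(\pi;E)\cong H_4(\pi;\Z).$$
By Theorem \ref{decomposition} and its proof, $\End(E)\otimes\Q=\End(\Q[S])$ is the ring $\Q^r$. So $\End(E)$ modulo its torsion subgroup is an order in $\Q^r$, and its units lie in $\{\pm1\}^r$. Hence $E$ has at most $t2^r$ automorphisms. The isomorphism $\theta$ determines $a$ and $\alpha(M)$, so each of these takes at most $t2^r$ values. If $r>0$ then $\alpha(M)\ne-\alpha(M)$. Up to sign there are thus at most $t\cdot\max(1,2^{r-1})$ classes $\alpha(M)$.

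Suppose that $\alpha(M)=\alpha(M')$, after reversing the orientation of $M'$ if necessary. Then $a=a'$, and (\ref{diagram}) gives $\kappa a=\partial=\kappa'a$. So $\kappa-\kappa'$ factors through the cone of $a$. But by (\ref{dual}),
$$\Hom(\Pi^*[-2],P[-1])\cong H_{-1}(\pi;\Pi\otimes P)=0.$$
Hence $\kappa=\kappa'$. Conversely, an isomorphism of 2-types gives an isomorphism $C\cong C'$ preserving the augmentations. Its dual is compatible with $u$ and $u'$. It is also compatible with $v$ and $v'$ up to sign, because $v$ generates $\Hom(C^*,\Z[-4])\cong\Z$. So $\alpha(M)=\pm\alpha(M')$.

In general, choose a normal subgroup $\pi_0$ of type FP, with finite quotient $F$. Duals commute with restriction to $\pi_0$. So the corresponding cover of $M$ has torsion $\pi_2$, and (\ref{diagram}) restricts to the diagram of this cover. By the first case, the restriction of $a$ takes finitely many values. The group $\Hom_\pi(T,\Z[-4])$ is a hypercohomology group of $F$ with coefficients in $\RHom_{\pi_0}(T,\Z)$, so it is finitely generated. By the transfer, the kernel of restriction is killed by $|F|$, and is therefore finite. So $a$ takes finitely many values.

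Fix one of them, and let $V$ be its cone. As before, it suffices to show that $\Hom_\pi(V,P[-1])$ is finite. Consider the functor $\Phi=\RHom_{\pi_0}(V,-)$, with values in complexes of $F$-modules. The group in question is $H^{-1}(F;\Phi(P))$. Over $\pi_0$ the complex $V\cong\Pi^*[-2]$ is perfect, and
$$\Phi(P)\cong(\Pi\otimes^{L}_{\Z\pi_0}P)[2]\le-2.$$
So this group coincides with the Tate hypercohomology group $\widehat H^{-1}(F;\Phi(P))$.

The complex $\Phi(\Z\pi)$ is coinduced from the trivial subgroup of $F$, so its Tate cohomology vanishes. The same is then true of $\Phi(C^*)$, because $C^*$ is a finite free complex. By the bottom row of (\ref{diagram}), $\widehat H^*(F;\Phi(P))$ is a shift of $\widehat H^*(F;\Phi(\Z))$. This is finite in each degree, since the total cohomology of $\Phi(\Z)$ is finitely generated.
\end{Proof}

\section{Complements of Knotted Spheres}

\subsection{The Homotopy Type of the Complement}

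Let $\Sigma\subset S^4$ be a smooth knotted sphere, with exterior $X$, group $\pi$ and meridian $\mu$. Surgery on $\Sigma$ gives a closed manifold $M=X\cup(S^1\times D^3)$, with $\pi_1(M)=\pi$ and $\chi(M)=0$. The core of $S^1\times D^3$ represents $\mu$.

Suppose that $\pi$ has one end, and put $U=\Z[\pi/\langle\mu\rangle]$. The homology of $(\widetilde M,\widetilde X)$ is $U$, in degree 3. Therefore $H_j(\widetilde X)=0$ for $j\geq3$, and there is an exact sequence
\begin{equation}\label{exterior}
0\to U\to\pi_2(X)\to\pi_2(M)\to0.
\end{equation}
Since $\mu$ has infinite order, $U$ is torsion over every $R$. So $\pi_2(X)$ is torsion over $R$ if and only if $\pi_2(M)$ is.

\begin{Theorem}\label{knots}
Let $\Sigma$ be a knotted sphere whose group $\pi$ is one-ended and virtually of type FP, and suppose that $\pi_2(X)$ is torsion.
\begin{enumerate}
\item[(a)] The conclusions of Theorem \ref{decomposition} hold over $\Q$, and so $\cd_\Q\pi$ is $2$ or $4$. If $\pi_2(X)$ is torsion over every $\F_p$, then the virtual cohomological dimension of $\pi$ is $2$ or $4$.
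\item[(b)] The complements of all knotted spheres with group $\pi$ and meridian $\mu$ fall into finitely many homotopy types.
\item[(c)] If $\pi$ is of type FP, the number of these homotopy types is at most $t\cdot\max(1,2^{r-1})$, in the notation of Theorem \ref{finite}. In particular there is only one if $H_4(\pi;\Z)$ is $0$ or $\Z$.
\end{enumerate}
\end{Theorem}

\begin{Proof}
For (a), apply Theorem \ref{decomposition} over $\Q$ to $M$, and over $\Z$ to a finite cover of $M$ whose group is of type FP.

Let $\Sigma'$ be another knot with group $\pi$ and meridian $\mu$. By Proposition \ref{l2}(b), $\pi_2(M')$ is torsion. By Theorem \ref{finite}, it suffices to prove that $X\simeq X'$ whenever $M$ and $M'$ have isomorphic 2-types. In that case there is an isomorphism $C\cong C'$ preserving the augmentations.

The inclusion of $S^1\times D^3$ in $M$ gives a morphism $U\to C$ which lifts the augmentation $U\to\Z$. Such a lift is unique, since $\Hom(U,\Pi[2])=H^2(\langle\mu\rangle;\Pi)=0$. Hence the cones of $U\to C$ and $U\to C'$ are isomorphic. By excision these cones are $C_*(\widetilde X,\partial\widetilde X)$ and $C_*(\widetilde X',\partial\widetilde X')$. Lefschetz duality then gives $C_*(\widetilde X)\cong C_*(\widetilde X')$. Changing the sign if necessary, this isomorphism is the identity on $H_0$. So $X$ and $X'$ have isomorphic 2-types.

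We conclude as in \cite{L}. Since $X$ has the homotopy type of a 3-complex, the isomorphism is realized by a map $X\to X'$; see \cite{MW}. The universal covers have no homology above degree 2, so this map is a homotopy equivalence.
\end{Proof}

Let $X^{(1)}$ be the 1-handlebody of a handle decomposition of $X$. By \cite{FM}, homotopy equivalent exteriors have isomorphic crossed modules $\Pi_2(X,X^{(1)})$, up to free products with $\Pi_2(D^2,S^1)$. We therefore have:

\begin{Corollary}
Under the hypotheses of Theorem \ref{knots}, the knotted spheres with group $\pi$ and meridian $\mu$ have only finitely many fundamental crossed modules, up to free products with $\Pi_2(D^2,S^1)$.
\end{Corollary}

\subsection{Simple Examples}

\subsubsection{Spun Knots and Fibred Knots}

For the spin of a non-trivial classical knot, $\pi$ is one-ended, has a finite 2-dimensional classifying space, and is $\ell^2$-acyclic \cite{Lu}. So $\pi_2(X)$ is torsion, by Proposition \ref{l2}(a), and $S$ is empty. This is the 2-dimensional case studied in \cite{H3}. Suciu's knots \cite{Su} all have the group of the spun trefoil, which shows that the meridian cannot be omitted from Theorem \ref{knots}.

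Let $\Sigma$ be fibred, with infinite commutator subgroup $\pi'$. Then $\pi'$ is a closed 3-manifold group, so $\pi=\pi'\rtimes\Z$ is one-ended and virtually of type FP. The module $\pi_2(X)$ is finitely generated over $\Z\pi'$. Its image under a homomorphism to $R\pi$ is thus supported on finitely many cosets of $\pi'$. This image is also invariant under $\mu$, so it is zero. Hence $\pi_2(X)$ is torsion over every $R$.

\subsubsection{Sums along Loops}

Let $M_1$ and $M_2$ have one-ended groups of type FP, and second homotopy modules which are torsion over $R$. Remove from each the neighbourhood of an essential loop, and glue the results along $S^1\times S^2$. The group of the new manifold $M$ is an amalgam over $\Z$, so it is one-ended and of type FP. By the Mayer--Vietoris sequence and the analogue of (\ref{exterior}), $\pi_2(M)$ is a quotient of a sum of modules induced from torsion modules. So it is torsion over $R$. Also $\alpha(M)=\alpha(M_1)+\alpha(M_2)$. The connected sum of knots is the case in which the loops are meridians.

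The 6-twist spun trefoil has $M$ aspherical. Take the connected sum of $r\geq1$ knots, each of which is this knot or its image under a reflection of $S^4$, with meridians matched. All these sums have the same group and meridian, and $H_4(\pi;\Z)=\Z^r$. The classes $\alpha(M)$ are the $2^r$ vectors $(\pm1,\ldots,\pm1)$. So the bound of Theorem \ref{finite} is attained for every $r$. We do not claim that it is attained by the complements.

\subsection{Final Example}

We show that Theorem \ref{knots}(a) does not extend to all knots. The example uses Kanenobu's satellite construction \cite{Ka}, and is modelled on the knot groups with infinitely many ends of Gonz\'alez-Acu\~na and Montesinos \cite{GM}.

Let $\Sigma_1$ be the 2-twist spin of the figure eight knot, with group $\Z/5\rtimes\Z$. Let $\gamma$ be a simple loop in its complement which generates $\Z/5$. The exterior of $\gamma$ in $S^4$ is $S^2\times D^2$. Identify it with a tubular neighbourhood of the spun figure eight knot, and let $\Sigma$ be the image of $\Sigma_1$. By van Kampen's theorem, the group of $\Sigma$ is
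$$\pi=(\Z/5\rtimes\Z)*_{\Z/5}\Gamma,$$
where $\Gamma$ is the figure eight knot group modulo the fifth power of the meridian.

The group $\Gamma$ is a cocompact Kleinian group \cite{Th}. An amalgam of residually finite groups over a finite group is residually finite, and $\pi$ has finitely many conjugacy classes of finite subgroups. So $\pi$ has a torsion-free subgroup of finite index. This subgroup is the free product of a finitely generated free group and a finite, non-empty family of closed hyperbolic 3-manifold groups.

Thus $\pi$ is virtually of type FP, and has virtual cohomological dimension 3. This answers the question of \cite[\S4]{H4} affirmatively. The group has infinitely many ends. Moreover $H^3(\pi;\Z\pi)\neq0$, and the last map of (\ref{evaluation}) is surjective for any $\pi$, so $\pi_2(M)$ is not torsion.

\end{document}
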